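\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\pair}[1]{\left\langle{#1}\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
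\newtheorem{question}{Question}

\begin{document}

\title{Chains and weak amenability of little Lipschitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\alpha<1$ and a compact metric space $K$ that is a countable union of closed sets of finite Nagata dimension, we prove that $\lip_\alpha(K)$ is weakly amenable precisely when an isoperimetric constant, defined by finite weighted graphs in $K$, vanishes. For these spaces, which include all compact subsets of $\R^n$, this settles the range $\alpha>1/2$ left open by the work of Bade, Curtis and Dales. For $K\subset\R$ and $\alpha>1/2$, the condition says that $K$ contains no $\alpha$-Carleson set of positive measure. We also construct a metric on the circle which shows that the dimension hypothesis cannot be omitted.
\end{abstract}

\subjclass[2020]{Primary 46J10; Secondary 46H25, 46E15, 49Q15}

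\keywords{Lipschitz algebra, weak amenability, derivation, support, Nagata dimension}

\maketitle

\section{Introduction}

Let $(K,d)$ be a compact metric space and $0<\alpha<1$. The \emph{little Lipschitz algebra} $\lip_\alpha(K)$ consists of the functions $f\colon K\to\mathbb{C}$ such that $\abs{f(x)-f(y)}=o(d(x,y)^\alpha)$ uniformly as $d(x,y)\to0$. It is a commutative Banach algebra under the norm
$$
\norm{f}_\alpha=\norm{f}_\infty+p_\alpha(f),\qquad p_\alpha(f)=\sup_{x\neq y}\frac{\abs{f(x)-f(y)}}{d(x,y)^\alpha}.
$$
A commutative Banach algebra $A$ is \emph{weakly amenable} if every bounded derivation from $A$ into its dual module $A^*$ is zero. Our general references are \cite{Weaver} for Lipschitz algebras and \cite{Dales} for derivations.

Weak amenability was introduced by Bade, Curtis and Dales in \cite{BCD}, with Lipschitz algebras as one of the two motivating classes of examples. They proved that $\lip_\alpha(K)$ is not amenable when $K$ is infinite, that it is weakly amenable for every $K$ when $\alpha<1/2$, and that it is not weakly amenable when $K$ is the circle and $\alpha>1/2$. In the last case a derivation is given by the Young integral $\int g\,df$ \cite{Young}. This leaves the problem of deciding for which $K$ the algebra is weakly amenable when $\alpha>1/2$. Choi and Ghahramani later showed that $\lip_\alpha(K)$ is not even approximately amenable for infinite $K$ \cite{CG}, and a recent account of related properties can be found in \cite{MR}. However, we know of no characterization of weak amenability in this range, even for subsets of the line.

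Related constructions have appeared in geometric measure theory. A derivation from $\lip_\alpha(K)$ into its dual is essentially a one-dimensional metric current, in the sense of Lang \cite{Lang}, on the snowflaked space $(K,d^\alpha)$. Such currents were studied by Z\"ust \cite{Zust}. Extending work of Harrison and Norton \cite{HN} and of Z\"ust, Bouafia \cite{Bouafia} defined a class of fractional currents in $\R^n$, identified the top-dimensional ones with fractional Sobolev functions, and proved that they are currents of a snowflake of $\R^n$. Results of this kind produce derivations. To characterize weak amenability one must also extract a geometric object from an arbitrary derivation.

The objects that we use are finite. A \emph{chain} in $K$ is an element of the real vector space with basis $\set{e_{xy}:x,y\in K}$, where $e_{xy}$ is thought of as an edge from $x$ to $y$. A chain is \emph{$\rho$-fine} if it involves only edges with $d(x,y)\leq\rho$. We write $e_{xyz}=e_{xy}+e_{yz}-e_{xz}$ for the boundary of a triangle. For a chain $t=\sum c_ie_{x_iy_i}$, let
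$$
\norm{\partial t}=\sup\Big\{\sum c_i\big(f(y_i)-f(x_i)\big):f\colon K\to\R\text{ is $1$-Lipschitz}\Big\}
$$
be the transportation cost of its boundary. We compare it with the seminorm
$$
\abs{t}_\alpha=\inf\Big\{\sum_i\abs{a_i}d(p_i,q_i)^\alpha+\sum_j\abs{b_j}\diam\set{u_j,v_j,z_j}^{2\alpha}\Big\},
$$
where the infimum runs over all finite representations $t=\sum_ia_ie_{p_iq_i}+\sum_jb_je_{u_jv_jz_j}$. Finally, put
$$
w_\alpha(K)=\inf\set{\eps>0:\text{for some $\rho>0$, all $\rho$-fine chains satisfy }\norm{\partial t}\leq\eps\abs{t}_\alpha}.
$$
This number decides weak amenability under a mild assumption on the dimension:

\begin{theorem}
\label{tm:main}
Let $0<\alpha<1$, and let $K$ be a compact metric space that is a countable union of closed sets of finite Nagata dimension. Then $\lip_\alpha(K)$ is weakly amenable if and only if $w_\alpha(K)=0$.
\end{theorem}

\noindent The theorem covers all doubling compact spaces, and in particular all compact subsets of $\R^n$. On the line the criterion can be made explicit. By a \emph{gap} of a compact set $C\subset\R$ we mean a bounded component of $\R\setminus C$. We call $C$ an \emph{$\alpha$-Carleson set} if its gaps $I$ satisfy $\sum\abs{I}^\alpha<\infty$, where $\abs{I}$ denotes Lebesgue measure.

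\begin{theorem}
\label{tm:line}
Let $1/2<\alpha<1$ and let $K\subset\R$ be compact. Then $\lip_\alpha(K)$ is weakly amenable if and only if $K$ contains no $\alpha$-Carleson set of positive measure.
\end{theorem}

The proof of Theorem \ref{tm:main} has two main steps. We first localize derivations by means of weights and supports, which shows that weak amenability passes to countable closed unions (Theorem \ref{tm:union}). We then expand a derivation along partitions of unity at all scales, and use random signs to collect the errors from all scales into a single pair of functions (Lemma \ref{lm:estimate}).

We do not obtain a characterization for all compact metric spaces. The condition $w_\alpha(K)=0$ is always necessary, but for every $\alpha>1/2$ there is a space homeomorphic to the circle for which it is not sufficient (Theorem \ref{tm:circle}).

\section{Preliminaries}

Throughout, $K$ is a compact metric space and $0<\alpha<1$. We write $\Lip(f)$ for the Lipschitz constant of $f$ and $\supp(f)$ for the closure of $\set{f\neq0}$. A bounded derivation $D\colon\lip_\alpha(K)\to\lip_\alpha(K)^*$ will be identified with the form $T(g,f)=(Df)(g)$. Thus a \emph{derivation on $K$} is a bounded bilinear form $T$ on $\lip_\alpha(K)$ such that
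\begin{equation}
\label{eq:leibniz}
T(g,f_1f_2)=T(gf_1,f_2)+T(gf_2,f_1).
\end{equation}
In particular, $T(g,1)=0$ for all $g$.

A \emph{modulus} for $f$ is a concave nondecreasing function $m\colon[0,\infty)\to[0,\infty)$ such that $m(s)=o(s^\alpha)$ as $s\to0$ and $\abs{f(x)-f(y)}\leq m(d(x,y))$. Every $f\in\lip_\alpha(K)$ has one. Indeed, for each $\eps>0$ there is $C_\eps\geq0$ with $\abs{f(x)-f(y)}\leq\eps d(x,y)^\alpha+C_\eps d(x,y)$, and we may take $m(s)=\inf_\eps(\eps s^\alpha+C_\eps s)$. The following facts are standard (see \cite{BCD,Sherbert,Weaver}), and their proofs are short enough to recall.

\begin{lemma}
\label{lm:standard}
Let $E\subset K$ be closed and nonempty.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $f_n\to f$ uniformly and the $f_n$ have a common modulus, for instance if $\sup_n\Lip(f_n)<\infty$, then $f_n\to f$ in $\lip_\alpha(K)$.
\item Lipschitz functions are dense in $\lip_\alpha(K)$.
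\item The restriction map $\lip_\alpha(K)\to\lip_\alpha(E)$ is surjective.
\item Every $f\in\lip_\alpha(K)$ that vanishes on $E$ is a norm limit of functions that vanish on neighborhoods of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ is the common modulus in (a), then for every $\rho>0$
$$
p_\alpha(f_n-f)\leq2\sup_{0<s\leq\rho}m(s)s^{-\alpha}+2\rho^{-\alpha}\norm{f_n-f}_\infty,
$$
which proves (a). For the remaining parts we may assume that $f$ is real, with modulus $m$. The restriction of $f$ to a finite $1/n$-net is $L_n$-Lipschitz for some $L_n$. Extend it by McShane's theorem for the pseudometric $\min\set{m\circ d,L_nd}$ and apply (a) to get (b). McShane's theorem for $m\circ d$ gives (c). For (d), apply (a) to $f_n=\operatorname{sign}(f)(\abs{f}-1/n)^+$.
\end{proof}

A \emph{kernel} is any function $\omega\colon K\times K\to\mathbb{C}$. It acts linearly on chains by $\pair{e_{xy},\omega}=\omega(x,y)$. Let $\norm{\omega}_*$ be the least $M\in[0,\infty]$ such that
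$$
\abs{\omega(x,y)}\leq Md(x,y)^\alpha\quad\text{and}\quad\abs{\pair{e_{xyz},\omega}}\leq M\diam\set{x,y,z}^{2\alpha}
$$
for all $x,y,z\in K$. On an interval, the second inequality is the hypothesis of the sewing lemma \cite{FP,Gubinelli}. If $\norm{\omega}_*$ is finite, then clearly $\abs{\pair{t,\omega}}\leq\norm{\omega}_*\abs{t}_\alpha$. For functions $g,f$ on $K$ we use the kernels
$$
\Delta f(x,y)=f(y)-f(x),\qquad(g\Delta f)(x,y)=g(x)\big(f(y)-f(x)\big).
$$
A sequence of chains $(t_n)$ will be called \emph{admissible} if $\sup_n\abs{t_n}_\alpha<\infty$ and $t_n$ is $\rho_n$-fine for some $\rho_n\to0$.

\begin{lemma}
\label{lm:chains}
The following statements hold.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\norm{g\Delta f}_*\leq\norm{g}_\alpha p_\alpha(f)$ for all $g,f\in\lip_\alpha(K)$.
\item If $\omega(x,y)=O(d(x,y)^2)$ uniformly as $d(x,y)\to0$, then $\pair{t_n,\omega}\to0$ for every admissible sequence $(t_n)$.
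\item Let $\mathcal{S}$ be a dense subset of $\lip_\alpha(K)$. Then $w_\alpha(K)=0$ if and only if $\pair{t_n,\Delta f}\to0$ for every admissible $(t_n)$ and every $f\in\mathcal{S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $\pair{e_{xyz},g\Delta f}=(g(y)-g(x))(f(z)-f(y))$.

(b) Suppose that $\abs{\omega}\leq Md^2$ on $\set{d\leq\rho}$, where $\rho\leq1$. Let $\omega_\rho$ equal $\omega$ on this set and $0$ elsewhere. Then $\abs{\omega_\rho}\leq M\rho^{2-2\alpha}\min\set{d^\alpha,d^{2\alpha}}$, so $\norm{\omega_\rho}_*\leq3M\rho^{2-2\alpha}$. It remains to note that $\omega$ and $\omega_\rho$ agree on $\rho$-fine chains.

(c) By (a), for a fixed admissible sequence the functions $f$ with $\pair{t_n,\Delta f}\to0$ form a closed subspace. So the condition does not depend on $\mathcal{S}$. If $w_\alpha(K)=0$, then $\norm{\partial t_n}\to0$, and the condition holds for Lipschitz functions.

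Now let $w_\alpha(K)>\eps>0$. There are $1/n$-fine chains $t_n$ with $\norm{\partial t_n}=1$ and $\abs{t_n}_\alpha\leq1/\eps$. Choose $1$-Lipschitz functions $f_n$ that vanish at a fixed point and satisfy $\pair{t_n,\Delta f_n}\geq1/2$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lm:standard}(a), a subsequence converges to some $f$ in $\lip_\alpha(K)$. Along this subsequence, (a) gives $\liminf\pair{t_n,\Delta f}\geq1/2$.
\end{proof}

Recall that $K$ has \emph{Nagata dimension} at most $n$ if there is $c>0$ with the following property: for every $r>0$, $K$ has a cover by sets of diameter at most $cr$ such that each set of diameter at most $r$ meets at most $n+1$ members of the cover. Doubling spaces and subsets of metric trees have finite Nagata dimension, see \cite{LS}.

\section{Supports of derivations}

Multiplication by weights and supports were developed for elements of Lipschitz-free spaces in Section 3 of \cite{AP}, and they are also basic operations on metric currents \cite{Lang}. We need their counterparts for derivations. If $T$ is a derivation on $K$ and $\varphi\in\lip_\alpha(K)$, then the weighted form
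$$
T_\varphi(g,f)=T(\varphi g,f)
$$
is again a derivation on $K$. Moreover, derivations are local:

\begin{lemma}
\label{lm:local}
Let $T$ be a derivation on $K$. If $\supp(g)\cap\supp(f)=\emptyset$, then $T(g,f)=0$.
\end{lemma}

\begin{proof}
Take a Lipschitz function $\chi$ that equals $1$ on $\supp(f)$ and $0$ on $\supp(g)$. Then $T(g,f)=T(g,\chi f)=T(g\chi,f)+T(gf,\chi)=0$.
\end{proof}

\begin{definition}
An open set $U\subset K$ is \emph{$T$-null} if $T(g,\cdot)=0$ whenever $\supp(g)\subset U$. The \emph{support} $\supp(T)$ is the complement of the union of all $T$-null sets.
\end{definition}

A finite Lipschitz partition of unity on $\supp(g)$ shows that $K\setminus\supp(T)$ is itself $T$-null. In particular, a nonzero derivation has nonempty support.

\begin{proposition}
\label{pr:support}
Let $T$ be a nonzero derivation on $K$ and let $E\subset K$ be a closed set containing $\supp(T)$. Then $\lip_\alpha(E)$ is not weakly amenable.
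\end{proposition}

\begin{proof}
If $g$ vanishes near $E$, then $T(g,\cdot)=0$. If $f$ vanishes near $E$, choose a Lipschitz function $\chi$ that equals $1$ near $E$ and whose support misses $\supp(f)$. By Lemma \ref{lm:local} and the previous remark,
$$
T(g,f)=T(\chi g,f)+T((1-\chi)g,f)=0
$$
for every $g$. Lemma \ref{lm:standard}(d) now shows that $T(g,f)$ depends only on the restrictions of $g$ and $f$ to $E$. By Lemma \ref{lm:standard}(c) and the open mapping theorem, $T$ induces a nonzero bounded bilinear form on $\lip_\alpha(E)$, and this form satisfies \eqref{eq:leibniz}.
\end{proof}

\begin{theorem}
\label{tm:union}
Let the compact metric space $K$ be the union of closed sets $K_n$, $n\in\mathbb{N}$. If every $\lip_\alpha(K_n)$ is weakly amenable, then so is $\lip_\alpha(K)$.
\end{theorem}

\begin{proof}
Suppose that $T$ is a nonzero derivation on $K$. By Baire's theorem there are $n$ and an open set $U$ such that $\emptyset\neq U\cap\supp(T)\subset K_n$. Since $U$ is not $T$-null, there are $\varphi$ and $f$ with $\supp(\varphi)\subset U$ and $T_\varphi(1,f)=T(\varphi,f)\neq0$. Both $K\setminus\supp(T)$ and $K\setminus\supp(\varphi)$ are $T_\varphi$-null, so $\supp(T_\varphi)\subset K_n$. This contradicts Proposition \ref{pr:support}.
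\end{proof}

\section{Derivations and chains}

We begin with the implication of Theorem \ref{tm:main} that needs no assumption on $K$. The derivation is obtained as a limit of Riemann sums, as in Young's construction.

\begin{proposition}
\label{pr:necessary}
If $w_\alpha(K)>0$, then $\lip_\alpha(K)$ is not weakly amenable.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:chains}(c) there are an admissible sequence $(t_n)$ and $f_0\in\lip_\alpha(K)$ such that $\inf_n\abs{\pair{t_n,\Delta f_0}}>0$. Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$ and put
$$
T(g,f)=\lim_{\mathcal{U}}\pair{t_n,g\Delta f}.
$$
This is a bounded bilinear form by Lemma \ref{lm:chains}(a), and $T(1,f_0)\neq0$. The value at $(x,y)$ of the kernel
$$
g\Delta(f_1f_2)-(gf_1)\Delta f_2-(gf_2)\Delta f_1
$$
is $g(x)\Delta f_1(x,y)\Delta f_2(x,y)$. Hence Lemma \ref{lm:chains}(b) gives \eqref{eq:leibniz} for Lipschitz $f_1,f_2$, and the general case follows by density.
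\end{proof}

For the converse we need two elementary lemmas.

\begin{lemma}
\label{lm:partition}
Let $K$ have Nagata dimension at most $n$. There is $C$ such that, for every $r>0$, there are a finite set $\mathcal{B}$, points $x_B\in K$ and functions $\varphi_B,\chi_B\colon K\to[0,1]$, for $B\in\mathcal{B}$, with the following properties:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\sum_B\varphi_B=1$, and $\chi_B=1$ on a neighborhood of $\supp(\varphi_B)$;
\item $\varphi_B$ and $\chi_B$ are $C/r$-Lipschitz and supported within distance $Cr$ of $x_B$;
\item at each point, at most $n+1$ of the functions $\chi_B$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be a cover by nonempty sets as in the definition of Nagata dimension. It is finite because $K$ is totally bounded. Pick $x_B\in B$ and put
$$
\eta_B=\Big(1-\frac{8d(\cdot,B)}{r}\Big)^+,\quad
\varphi_B=\frac{\eta_B}{\sum_{B'}\eta_{B'}},\quad
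\chi_B=\min\Big\{1,\Big(3-\frac{8d(\cdot,B)}{r}\Big)^+\Big\}.
$$
A ball of radius $r/2$ meets at most $n+1$ members of $\mathcal{B}$, which gives (iii). Consequently $\sum_B\eta_B$ is $16(n+1)/r$-Lipschitz. It is also at least $1$ everywhere, and (i) and (ii) follow.
\end{proof}

\begin{lemma}
\label{lm:sum}
Let $r_k=2^{-k}\diam(K)>0$. If $\norm{v_k}_\infty\leq Mr_k^\alpha$ and $\Lip(v_k)\leq Mr_k^{\alpha-1}$ for $0\leq k<m$, then $\norm{\sum_{k<m}v_k}_\alpha\leq CM$, where $C$ depends only on $\alpha$ and $\diam(K)$.
\end{lemma}

\begin{proof}
The supremum norm is at most $M\sum_kr_k^\alpha$. The increment between two points at distance $s>0$ is at most
$$
Ms\sum_{r_k>s}r_k^{\alpha-1}+2M\sum_{r_k\leq s}r_k^\alpha\leq CMs^\alpha.\qedhere
$$
\end{proof}

The next estimate is the core of the proof. It uses an analogue of the Whitney form of a simplicial cochain \cite{Whitney}.

\begin{lemma}
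\label{lm:estimate}
Let $K$ have finite Nagata dimension. There is $C$, depending only on $K$ and $\alpha$, such that
$$
\abs{T(1,f)}\leq C\norm{T}\norm{\omega}_*
$$
whenever $T$ is a derivation on $K$, $f$ is Lipschitz, and $\omega$ is a kernel with $\norm{\omega}_*<\infty$ that agrees with $\Delta f$ on $\set{d\leq\rho}$ for some $\rho>0$.
\end{lemma}

\begin{proof}
We may assume that $K$ has more than one point. Below, $C$ denotes constants that depend only on $K$ and $\alpha$. Let $r_k=2^{-k}\diam(K)$. For $k\geq1$, let $\mathcal{B}_k$ and the associated points and functions be given by Lemma \ref{lm:partition} with $r=r_k$. Let $\mathcal{B}_0$ consist of one index $B$, with $\varphi_B=\chi_B=1$ and $x_B$ arbitrary. We regard these index sets as disjoint. Put
$$
\theta_k=\sum_{B,B'\in\mathcal{B}_k}\omega(x_B,x_{B'})\,T(\varphi_B,\varphi_{B'}).
$$
Then $\theta_0=0$. By Lemma \ref{lm:local}, only pairs with $d(x_B,x_{B'})\leq Cr_k$ contribute to $\theta_k$. So for large $k$ we may replace $\omega$ by $\Delta f$, and we get
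$$
\theta_k=T(1,f_k)-T(f_k,1)=T(1,f_k),\quad\text{where}\quad f_k=\sum_{B\in\mathcal{B}_k}f(x_B)\varphi_B.
$$
Writing $f_k-f=\sum_B(f(x_B)-f)\varphi_B$, we see that $\norm{f_k-f}_\infty\leq Cr_k\Lip(f)$ and $\Lip(f_k-f)\leq C\Lip(f)$. Hence $\theta_k\to T(1,f)$ by Lemma \ref{lm:standard}(a). It therefore suffices to prove that $\abs{\theta_m}\leq C\norm{T}\norm{\omega}_*$ for every $m$.

We first compare consecutive scales. Let $\mathcal{A}_k$ be the set of pairs $a=(B,B')\in\mathcal{B}_k\times\mathcal{B}_{k+1}$ such that $\varphi_B\varphi_{B'}\neq0$, and for such a pair write
$$
\psi_a=\varphi_B\varphi_{B'},\qquad\chi_a=\chi_B\chi_{B'},\qquad x_a=x_B,\qquad y_a=x_{B'}.
$$
Note that $\sum_a\psi_a=1$, that $\chi_a=1$ near $\supp(\psi_a)$, and that $\supp(\psi_a)$ lies within distance $Cr_k$ of both $x_a$ and $y_a$. Let $u_k=\sum_{a\in\mathcal{A}_k}\omega(x_a,y_a)\psi_a$. Using bilinearity and $T(\cdot,1)=0$, and summing over $a,b\in\mathcal{A}_k$, we have
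\begin{align*}
\theta_k&=\sum_{a,b}\omega(x_a,x_b)\,T(\psi_a,\psi_b),\\
\theta_{k+1}&=\sum_{a,b}\omega(y_a,y_b)\,T(\psi_a,\psi_b),\\
T(1,u_k)&=\sum_{a,b}\big(\omega(x_b,y_b)-\omega(x_a,y_a)\big)\,T(\psi_a,\psi_b).
\end{align*}
Let $\mathcal{P}_k$ be the set of pairs $(a,b)$ such that $\supp(\psi_a)$ meets $\supp(\psi_b)$. By Lemma \ref{lm:local}, the other pairs do not contribute, and $T(\psi_a,\psi_b)=T(\psi_a\chi_b,\psi_b\chi_a)$. Subtracting and summing over $k<m$, we obtain
\begin{equation}
\label{eq:telescope}
\theta_m=T\Big(1,\sum_{k<m}u_k\Big)+\sum_{k<m}\sum_{(a,b)\in\mathcal{P}_k}c_{ab}\,T(\psi_a\chi_b,\psi_b\chi_a),
\end{equation}
where
\begin{align*}
c_{ab}&=\omega(y_a,y_b)-\omega(x_a,x_b)-\omega(x_b,y_b)+\omega(x_a,y_a)\\
&=\pair{e_{x_ay_ay_b},\omega}-\pair{e_{x_ax_by_b},\omega}.
\end{align*}
For $(a,b)\in\mathcal{P}_k$, the four points involved form a set of diameter at most $Cr_k$. Thus $\abs{c_{ab}}\leq C\norm{\omega}_*r_k^{2\alpha}$.

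Since $\abs{\omega(x_a,y_a)}\leq C\norm{\omega}_*r_k^\alpha$ and the functions $\psi_a$ have bounded overlap, Lemma \ref{lm:sum} gives $\norm{\sum_{k<m}u_k}_\alpha\leq C\norm{\omega}_*$. This takes care of the first term in \eqref{eq:telescope}.

Estimating the second term one scale at a time would lose a factor $m$. Instead, let $\sigma_{kab}$, for $k<m$ and $(a,b)\in\mathcal{P}_k$, be independent uniformly distributed signs, and put
$$
G=\sum_{k<m}\sum_{(a,b)\in\mathcal{P}_k}\sigma_{kab}\,r_k^\alpha\,\psi_a\chi_b,\qquad
H=\sum_{k<m}\sum_{(a,b)\in\mathcal{P}_k}\sigma_{kab}\,r_k^{-\alpha}c_{ab}\,\psi_b\chi_a.
$$
The second term in \eqref{eq:telescope} is the expectation of $T(G,H)$. For fixed $k$, the functions $\psi_a\chi_b$ are bounded by $1$ and $C/r_k$-Lipschitz, and at most $(n+1)^4$ of them are nonzero at any point, where $n$ is the Nagata dimension of $K$. So Lemma \ref{lm:sum} gives $\norm{G}_\alpha\leq C$ and $\norm{H}_\alpha\leq C\norm{\omega}_*$ for every choice of signs. Hence the second term is also bounded by $C\norm{T}\norm{\omega}_*$.
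\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
One implication is Proposition \ref{pr:necessary}. For the other, let $w_\alpha(K)=0$ and assume first that $K$ has finite Nagata dimension. Fix a real $1$-Lipschitz function $f$ and $\eps>0$. There is $\rho>0$ such that $\abs{\pair{t,\Delta f}}\leq\eps\abs{t}_\alpha$ on the subspace of $\rho$-fine chains. By the Hahn--Banach theorem, this functional extends to a linear functional $\lambda$ on all chains with the same bound. The kernel $\omega(x,y)=\lambda(e_{xy})$ agrees with $\Delta f$ on $\set{d\leq\rho}$ and satisfies $\norm{\omega}_*\leq\eps$.

Let $T$ be a derivation on $K$ and $g\in\lip_\alpha(K)$. Lemma \ref{lm:estimate}, applied to $T_g$, gives $\abs{T(g,f)}\leq C\norm{T_g}\eps$. As $\eps$ was arbitrary, $T(g,f)=0$. So $T=0$ by Lemma \ref{lm:standard}(b).

In general, write $K=\bigcup_nK_n$ with each $K_n$ closed and of finite Nagata dimension. If a chain in $K_n$ is regarded as a chain in $K$, then $\abs{t}_\alpha$ does not increase, and $\norm{\partial t}$ is unchanged by McShane's theorem. Hence $w_\alpha(K_n)\leq w_\alpha(K)=0$. Thus every $\lip_\alpha(K_n)$ is weakly amenable, and Theorem \ref{tm:union} applies.
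\end{proof}

\section{Subsets of the line}

On the line a chain determines a step function, and the proof of Theorem \ref{tm:line} passes through the space $W^{1-\alpha,1}(\R)$, as the results of \cite{Bouafia} would suggest. Closed sets of positive measure with a summability condition on their gaps play a similar role in Khrushchev's work on simultaneous approximation \cite{Khrushchev}.

\begin{proof}[Proof of Theorem \ref{tm:line}]
By Theorem \ref{tm:main}, we must show that $w_\alpha(K)>0$ if and only if $K$ contains an $\alpha$-Carleson set of positive measure.

Let $C\subset K$ be such a set and let $\ell=\diam(C)$. Given $a\leq b$ in $C$, let $a'$ be the largest point of $C$ in $[a,(a+b)/2]$ and $b'$ the smallest point of $C$ in $[(a+b)/2,b]$. Then $(a',b')$ is empty or a gap of $C$, and
$$
e_{aa'}+e_{b'b}=e_{ab}-e_{a'b'}+e_{aa'b'}+e_{ab'b}.
$$
Start with the edge from $\min C$ to $\max C$, and at each step replace every edge $e_{ab}$ by $e_{aa'}+e_{b'b}$. After $n$ steps we have a $2^{-n}\ell$-fine chain $t_n$, which is a sum of $2^n$ possibly degenerate edges whose intervals cover $C$. Testing with $f(x)=x$ gives $\norm{\partial t_n}\geq\abs{C}$. Each gap is removed at most once, so
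$$
\abs{t_n}_\alpha\leq\ell^\alpha+\sum_{I\text{ gap of }C}\abs{I}^\alpha+2\sum_{k=0}^\infty2^k(2^{-k}\ell)^{2\alpha}.
$$
The right-hand side is finite since $2\alpha>1$. Hence $w_\alpha(K)>0$.

Conversely, suppose that $w_\alpha(K)>0$, and take an admissible sequence $(t_n)$ with $\norm{\partial t_n}=1$. Let $t\mapsto u_t$ be the linear map that sends $e_{xy}$ to $\mathbf{1}_{(-\infty,y)}-\mathbf{1}_{(-\infty,x)}$. It annihilates every $e_{xyz}$. For Lipschitz $f$ on $\R$ we have $\pair{t,\Delta f}=\int f'u_t$, so $\norm{\partial t}\leq\norm{u_t}_1$. The seminorm
$$
[u]=\int_\R\int_\R\frac{\abs{u(x)-u(y)}}{\abs{x-y}^{2-\alpha}}\,dx\,dy
$$
satisfies $[\mathbf{1}_I]=c_\alpha\abs{I}^\alpha$ for bounded intervals $I$, where $c_\alpha=4/(\alpha(1-\alpha))$. Therefore
$$
[u_t]\leq c_\alpha\abs{t}_\alpha\quad\text{and}\quad\norm{u_t}_1\leq\diam(K)^{1-\alpha}\abs{t}_\alpha.
$$
The functions $u_{t_n}$ vanish outside a fixed bounded interval, and on a bounded interval the embedding of $W^{1-\alpha,1}$ into $L^1$ is compact (Theorem 7.1 in \cite{DPV}). So a subsequence converges in $L^1$ to some $u$ with $\norm{u}_1\geq1$, and $[u]<\infty$ by Fatou's lemma. If $t$ is $\rho$-fine, then $u_t$ vanishes outside the $\rho$-neighborhood of $K$. Thus $u=0$ almost everywhere outside $K$. By Fubini's theorem,
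$$
\int_0^\infty[\mathbf{1}_{\set{\abs{u}>s}}]\,ds=[\,\abs{u}\,]\leq[u].
$$
Hence there is a measurable set $E\subset K$ with $\abs{E}>0$ and $[\mathbf{1}_E]<\infty$.

By the Lebesgue density theorem, there is a half-open dyadic interval $J$ with $\abs{J\setminus E}\leq\abs{J}/8$. Let $(I_j)$ be the maximal dyadic subintervals of $J$ such that $\abs{I_j\setminus E}>\abs{I_j}/4$. They are disjoint and $\sum\abs{I_j}\leq\abs{J}/2$. By maximality, $\abs{I_j\setminus E}\leq\abs{I_j}/2$. So the square $I_j\times I_j$ contributes at least $\abs{I_j}^\alpha/4$ to $[\mathbf{1}_E]$, and therefore $\sum\abs{I_j}^\alpha<\infty$.

Let $C$ be the closure of $J\setminus\bigcup_jI_j$, so that $\abs{C}\geq\abs{J}/2$. Every point of $J\setminus\bigcup_jI_j$ lies in arbitrarily short dyadic intervals that meet $E$, hence $C\subset K$. Each gap of $C$ is covered by the intervals $I_j$. Each $I_j$ meets at most one gap, since its interior misses $C$. By subadditivity of $s\mapsto s^\alpha$, it follows that $C$ is an $\alpha$-Carleson set.
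\end{proof}

This yields a sufficient condition that involves no assumption on the dimension.

\begin{corollary}
Let $K$ be a compact metric space and $1/2<\alpha<1$. If no Lipschitz image of $K$ in $\R$ contains an $\alpha$-Carleson set of positive measure, then $\lip_\alpha(K)$ is weakly amenable.
\end{corollary}

\begin{proof}
Let $T$ be a derivation on $K$, let $g\in\lip_\alpha(K)$, and let $f\colon K\to\R$ be Lipschitz. Then $(u,v)\mapsto T_g(u\circ f,v\circ f)$ is a derivation on $f(K)$, so it vanishes by Theorem \ref{tm:line}. Thus $T(g,f)=0$, and $T=0$ by density.
\end{proof}

\begin{example}
Let $\gamma_n>0$ satisfy $\sum_{n\geq0}2^n\gamma_n<1$. Construct a Cantor set $K\subset[0,1]$ of positive measure by removing a central open interval of length $\gamma_n$ from each of the $2^n$ intervals of generation $n$. We claim that, for $1/2<\alpha<1$,
$$
\lip_\alpha(K)\text{ is weakly amenable}\iff\sum_n2^n\gamma_n^\alpha=\infty.
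$$
If the series converges, then $K$ itself is an $\alpha$-Carleson set. Conversely, let $C\subset K$ be an $\alpha$-Carleson set of positive measure, and let $\nu_n$ be the number of intervals of generation $n$ that meet $C$. Then $2^{-n}\nu_n$ decreases to some $\nu\geq\abs{C}>0$. Exactly $\nu_{n+1}-\nu_n$ intervals of generation $n$ have two children that meet $C$, and $2^{-n}(\nu_{n+1}-\nu_n)\to\nu$. Each such interval determines a gap of $C$ of length at least $\gamma_n$, with one endpoint in each child. These gaps are all distinct, so the series converges.

For $1/2<\beta<1$ and $\gamma_n=c2^{-n/\beta}$ with $c$ small, the algebra is therefore weakly amenable for $1/2<\alpha\leq\beta$ and not for $\beta<\alpha<1$. For $\gamma_n=c2^{-n}(n+1)^{-2}$ it is weakly amenable for all $1/2<\alpha<1$, although $K$ has positive measure.
\end{example}

\section{A counterexample in infinite dimension}

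We now show that Theorem \ref{tm:main} fails for general compact spaces, even those of topological dimension one. Let $\T=\R/\Z$, write $\norm{x}$ for the distance from $x$ to $\Z$, and put $\mathrm{e}(x)=\exp(2\pi ix)$. We will make certain translations of $\T$ short. They will have a spectral gap, which limits the oscillation of H\"older functions, but no short relations. Their existence follows from the usual argument for random Cayley graphs, cf.\ \cite{AR}.

\begin{lemma}
\label{lm:random}
Let $L\in\mathbb{N}$, $2\leq M<N$ and $q=\lceil64\log N\rceil$. Suppose that
\begin{equation}
\label{eq:random}
6L(2q+1)^{3L}M/N<1/2.
\end{equation}
Then there is $s=(s_1,\ldots,s_q)\in[-1/M,1/M]^q$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\frac1q\sum_{j=1}^q\abs{\mathrm{e}(ns_j)-1}^2\geq1$ for all integers $n$ with $M\leq\abs{n}\leq N$;
\item $\norm{m\cdot s}>3L/N$ for all $m\in\Z^q$ with $0<\abs{m}_1\leq3L$, where $\abs{m}_1=\sum_j\abs{m_j}$.
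\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $s_j$ independently and uniformly in $[-1/M,1/M]$. For $n\geq M$, the mean of $\cos(2\pi ns_j)$ is at most $1/(2\pi)<1/4$. By Hoeffding's inequality, the average of these $q$ cosines exceeds $1/2$ with probability at most $\exp(-q/32)\leq N^{-2}$. So (i) fails with probability at most $1/N<1/2$.

If $m_j\neq0$, then $m_js_j$ is uniform on an interval of length at least $2/M$, so its distribution modulo $1$ has density at most $1+M/2\leq M$. Conditioning on the other coordinates, we see that $\norm{m\cdot s}\leq3L/N$ has probability at most $6LM/N$. There are at most $(2q+1)^{3L}$ vectors $m$ to consider, so (ii) also fails with probability less than $1/2$.
\end{proof}

\begin{theorem}
\label{tm:circle}
For every $1/2<\alpha<1$ there is a translation-invariant metric $d$ on $\T$, inducing the usual topology, such that $w_\alpha(\T,d)=0$ but $\lip_\alpha(\T,d)$ is not weakly amenable.
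\end{theorem}

\begin{proof}
Let $r_0=N_0=\Lambda_0=1$. For $k\geq1$, fix $L_k\in\mathbb{N}$ with $L_k^{1-2\alpha}\leq4^{-k}$. We choose $r_k>0$ inductively and put
$$
M_k=\Lambda_{k-1}/r_k,\qquad N_k=2^{-k}r_k^{-2\alpha},\qquad\Lambda_k=r_kN_k.
$$
Since $2\alpha>1$, we can take $r_k$ so small that
\begin{gather}
r_kL_k\leq r_{k-1}/2,\qquad\Lambda_k\geq\Lambda_{k-1},\qquad\max\set{3L_k,N_{k-1}}<M_k<N_k,\label{eq:par1}\\
M_k(r_kL_k)^{2\alpha}\leq2^{-k},\qquad L_k^{1-\alpha}r_k^\alpha\leq4^{-k},\label{eq:par2}
\end{gather}
and that \eqref{eq:random} holds for $L_k,M_k,N_k$. For the last requirement, note that $M_k/N_k$ is a fixed multiple of $r_k^{2\alpha-1}$, while $q$ grows like $\log(1/r_k)$. Let $s^k\in\R^{q_k}$ be given by Lemma \ref{lm:random}, and for $x\in\T$ define
$$
\ell_k(x)=\min\set{\abs{m}_1+N_k\abs{u}:m\in\Z^{q_k},\ u\in\R,\ x=m\cdot s^k+u\bmod1}.
$$
The functions $\rho_0(x)=\norm{x}$ and $\rho_k(x)=r_k\min\set{\ell_k(x),L_k}$ are symmetric and subadditive. They satisfy $\rho_k(x)\leq\Lambda_k\norm{x}$ for all $k$, and $\rho_k\leq r_kL_k$ for $k\geq1$. As $r_kL_k$ decreases to $0$, the formula
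$$
d(x,y)=\sup_{k\geq0}\rho_k(x-y)
$$
defines a continuous invariant metric. It dominates the usual metric, so it induces the usual topology. By \eqref{eq:par1}, for $k\geq1$ we have
\begin{equation}
\label{eq:short}
d(s^k_j,0)\leq r_k\quad\text{and}\quad d(h,0)\leq\max\set{\Lambda_{k-1}\norm{h},r_kL_k}\quad(h\in\T).
\end{equation}
Trigonometric polynomials are Lipschitz for $d$. They are dense in $\lip_\alpha(\T,d)$ by Lemma \ref{lm:standard}(a), because a modulus for $f$ is also a modulus for its Fej\'er means.

\begin{claim}
There is $C$ such that $\sum_{n\in\Z}\abs{n}\abs{\hat g(n)}^2\leq Cp_\alpha(g)^2$ for all $g\in\lip_\alpha(\T,d)$.
\end{claim}

\begin{proof}[Proof of the claim]
Assume that $p_\alpha(g)\leq1$. Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\sum_n\abs{\hat g(n)}^2\abs{\mathrm{e}(nh)-1}^2\leq d(h,0)^{2\alpha}
\end{equation}
for every $h$. Taking $h=1/2$ bounds the terms with $\abs{n}=1$. Averaging over $h=s^k_j$ and using \eqref{eq:short} and Lemma \ref{lm:random}(i), we get
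$$
\sum_{M_k\leq\abs{n}\leq N_k}\abs{n}\abs{\hat g(n)}^2\leq N_kr_k^{2\alpha}=2^{-k}.
$$
If $R\geq1$ and $h=1/(3R)$, then $\abs{\mathrm{e}(nh)-1}^2\geq3$ for $R<\abs{n}\leq2R$. So \eqref{eq:short} and \eqref{eq:parseval} yield
$$
\sum_{R<\abs{n}\leq2R}\abs{n}\abs{\hat g(n)}^2\leq\Lambda_{k-1}^{2\alpha}R^{1-2\alpha}+R(r_kL_k)^{2\alpha}.
$$
Sum this over those $R=2^iN_{k-1}$, $i\geq0$, that are less than $M_k$. Since $\Lambda_{k-1}^{2\alpha}N_{k-1}^{1-2\alpha}=2^{1-k}$, it follows from \eqref{eq:par2} that the frequencies $N_{k-1}<\abs{n}<M_k$ contribute at most $C2^{-k}$. Summing over $k$ proves the claim.
\end{proof}

By the Claim and the Cauchy--Schwarz inequality, the form
$$
T(g,f)=\int_\T gf'=2\pi i\sum_nn\,\hat g(-n)\hat f(n)
$$
extends from trigonometric polynomials to a nonzero derivation on $(\T,d)$. So the algebra is not weakly amenable.

It remains to prove that $w_\alpha(\T,d)=0$. Fix $k\geq1$. If $\ell_k(x)<L_k$, choose a minimizing pair $(m,u)$ for $x$ and let $\tau_k(x)=u$. Otherwise let $\tau_k(x)=0$. For real $x$ with $\abs{x}<1/N_k$ the minimizing pair is $(0,x)$, so $\tau_k(x)=x$. If $\ell_k(x)<L_k$, then $r_k\ell_k(x)\leq d(x,0)$, and \eqref{eq:par2} gives
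\begin{equation}
\label{eq:tau1}
\abs{\tau_k(x)}\leq\frac{L_k^{1-\alpha}}{N_kr_k^\alpha}\,d(x,0)^\alpha\leq2^{-k}d(x,0)^\alpha.
\end{equation}
This holds trivially for all other $x$. We also have
\begin{equation}
\label{eq:tau2}
\abs{\tau_k(y-x)+\tau_k(z-y)-\tau_k(z-x)}\leq3\cdot2^{-k}\diam\set{x,y,z}^{2\alpha}.
\end{equation}
Indeed, call the number inside the absolute value $u$. Suppose first that $\ell_k<L_k$ at all three differences. Combining their minimizing pairs gives $m$ with $m\cdot s^k+u\in\Z$ and $\abs{m}_1+N_k\abs{u}<3L_k$. Lemma \ref{lm:random}(ii) forces $m=0$, and then $u=0$ because $\abs{u}<1$. In the remaining case $\diam\set{x,y,z}\geq r_kL_k$, and
$$
\abs{u}\leq3L_k/N_k=3\cdot2^kL_k^{1-2\alpha}(r_kL_k)^{2\alpha}\leq3\cdot2^{-k}(r_kL_k)^{2\alpha}.
$$

Now let $f$ be a trigonometric polynomial and $\omega_k(x,y)=f'(x)\tau_k(y-x)$. Then
\begin{align*}
\pair{e_{xyz},\omega_k}={}&f'(x)\big(\tau_k(y-x)+\tau_k(z-y)-\tau_k(z-x)\big)\\
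&+\big(f'(y)-f'(x)\big)\tau_k(z-y),
\end{align*}
so $\norm{\omega_k}_*\leq3\cdot2^{-k}\norm{f'}_\alpha$ by \eqref{eq:tau1} and \eqref{eq:tau2}. By Taylor's formula, $\Delta f-\omega_k=O(d^2)$ as $d\to0$. For any admissible sequence $(t_n)$, Lemma \ref{lm:chains}(b) therefore gives
$$
\limsup_n\abs{\pair{t_n,\Delta f}}\leq3\cdot2^{-k}\norm{f'}_\alpha\sup_n\abs{t_n}_\alpha.
$$
Letting $k\to\infty$ and applying Lemma \ref{lm:chains}(c), we conclude that $w_\alpha(\T,d)=0$.
\end{proof}

\section{Open questions}

Theorem \ref{tm:circle} shows that, in general, $\abs{t}_\alpha$ is too large to detect all derivations, since it ignores cancellation between different triangles. A smaller seminorm that takes this cancellation into account is
$$
\abs{t}'_\alpha=\sup\set{\abs{\pair{t,g\Delta f}}:\norm{g}_\alpha\leq1,\ \norm{f}_\alpha\leq1}.
$$

\begin{question}
Does Theorem \ref{tm:main} hold for all compact metric spaces if $\abs{t}_\alpha$ is replaced by $\abs{t}'_\alpha$ in the definition of $w_\alpha(K)$?
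\end{question}

We have used $\alpha<1$ in an essential way in Lemmas \ref{lm:chains}(b) and \ref{lm:sum}. The algebra $\lip_1(K)$ may consist only of constants, but it separates points uniformly whenever $K$ is compact and purely $1$-unrectifiable \cite{AGPP}.

\begin{question}
For which compact purely $1$-unrectifiable sets $K\subset\R^n$ is $\lip_1(K)$ weakly amenable?
\end{question}

\end{document}
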